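\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\calL{{\mathcal L}}
\def\calP{{\mathcal P}}
\def\dbR{{\mathbb R}}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[An explicit low-energy decomposition]{An explicit low-energy decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We give a short proof, from first principles, of the Balog--Wooley
decomposition theorem: each element is assigned to one part or the other by comparing the
numbers of additive and multiplicative quadruples that begin with it.
\end{abstract}
\maketitle

\section{Introduction} The sum-product phenomenon, discovered by Erd\H os and
Szemer\'edi \cite{ES1983}, prevents a finite set of real numbers from having both few sums
and few products. Balog and Wooley \cite{BW2017} found a way to express it in terms of
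energies. When $X$ and $Y$ are finite subsets of $\dbR$, let $r_{X+Y}(t)$ and
$r_{X\cdot Y}(t)$ count the pairs $(x,y)\in X\times Y$ with $x+y=t$ and $xy=t$,
respectively, and put
$$E_+(X,Y)=\sum_t r_{X+Y}(t)^2\quad \text{and}\quad
E_\times(X,Y)=\sum_t r_{X\cdot Y}(t)^2.$$
These energies count the solutions of $x_1+y_1=x_2+y_2$ and of $x_1y_1=x_2y_2$, with
$x_i\in X$ and $y_i\in Y$. We abbreviate $E_+(X,X)$ to $E_+(X)$, and $E_\times(X,X)$ to
$E_\times(X)$.\par

The union of an arithmetic and a geometric progression shows that both energies of a set
may be large. Nevertheless, according to \cite[Theorem 1.1]{BW2017}, every finite set
$A\subset \dbR$ with $|A|\ge 2$ is a disjoint union of sets $B$ and $C$ for which, with
$\delta=\frac{2}{33}$,
\begin{equation}\label{1.1}
\max\{E_+(B),E_\times(C)\}\ll |A|^{3-\delta}(\log |A|)^{1-\delta}
\end{equation}
and
\begin{equation}\label{1.2}
\max\{E_+(B,C),E_\times(B,C)\}\ll |A|^{3-\delta/2}(\log |A|)^{(1-\delta)/2}.
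\end{equation}
The original proof combines the Balog--Szemer\'edi--Gowers lemma, Pl\"unnecke's inequality
and Solymosi's bound \cite{Sol2009} for multiplicative energy. Apart from logarithmic
factors, the saving $\delta$ in (\ref{1.1}) was subsequently raised to $\frac15$ by
Konyagin and Shkredov \cite{KS2016}, to $\frac14$ by Rudnev, Shkredov and Stevens
\cite{RSS2020}, to $\frac{7}{26}$ by Shakan \cite{Sha2019}, and to $\frac{3}{11}$ by Xue
\cite{Xue2021}. See also Bloom \cite{Blo2025}.\par

These arguments build the decomposition by removing structured subsets one after another.
The simplest that we know is that of \cite{KS2016}. There, two dyadic pigeonholings locate
a subset, the Szemer\'edi--Trotter theorem bounds its additive energy, the process is
iterated, and the pieces are reassembled by means of an inequality for the energy of a
union. Our observation is that a suitable decomposition can be written down at the outset.
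For $a\in A$, define
\begin{equation}\label{1.3}
u(a)=\sum_{b\in A}r_{A+A}(a+b)\quad \text{and}\quad v(a)=\sum_{c\in A}r_{A\cdot A}(ac).
\end{equation}
Thus $u(a)$ and $v(a)$ are the numbers of additive and multiplicative quadruples in $A$
with first entry $a$. In \S2 we show that it suffices to charge each element the smaller of
these two amounts.

\begin{theorem}\label{theorem1.1}
Every finite set $A\subset \dbR$ is a disjoint union of sets $B$ and $C$ with
$$E_+(B,A)+E_\times(C,A)\le 8|A|^{17/6}.$$
When $0\notin A$, one may take
\begin{equation}\label{1.4}
B=\{a\in A:u(a)\le v(a)\}\quad \text{and}\quad C=\{a\in A:u(a)>v(a)\}.
\end{equation}
\end{theorem}

Neither $E_+(B)$ nor $E_+(B,C)$ exceeds $E_+(B,A)$, and neither $E_\times(C)$ nor
$E_\times(B,C)$ exceeds $E_\times(C,A)$. All four energies are therefore at most
$8|A|^{3-1/6}$. Since $\frac16>\frac{2}{33}$, Theorem \ref{theorem1.1} contains both
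(\ref{1.1}) and (\ref{1.2}). Its proof consists of one double count and one application of
Cauchy's inequality. It requires no iteration or dyadic dissection, and no result is quoted
from elsewhere.\par

Although the exponent in Theorem \ref{theorem1.1} is better than that of Balog and Wooley,
it is weaker than those obtained later for (\ref{1.1}). In \S3, which is not needed for the
Balog--Wooley theorem, we show that a little more can be extracted from the same idea if one
admits the Szemer\'edi--Trotter theorem and replaces (\ref{1.4}) by an extremal choice.

\begin{theorem}\label{theorem1.2}
Every finite set $A\subset \dbR$ is a disjoint union of sets $B$ and $C$ with
$$E_+(B,A)+E_\times(C,A)\ll |A|^{11/4}.$$
\end{theorem}

This removes the logarithmic factors from the real case of the decomposition theorem of
\cite{RSS2020}, and from Shakan's bound \cite{Sha2019} for $E_+(B,A)$ and $E_\times(C,A)$.
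It does not reach the savings $\frac{7}{26}$ and $\frac{3}{11}$ available for $E_+(B)$ and
$E_\times(C)$ alone.\par

The geometric ideas that we use are not new. The family of lines is that of Elekes
\cite{Ele1997}. Cutting a Cartesian product into rectangles, and counting pairs of points
within each, is the method of Solymosi and Tardos \cite{ST2007}, which we run with weights.
The resulting Lemma \ref{lemma2.1} could also be deduced, apart from its constant, from the
weighted incidence theorem of Iosevich, Konyagin, Rudnev and Ten \cite{IKRT2006}. Elements
are already sorted by their numbers of popular ratios or differences in \cite{KS2016}. In
\S3, the passage to level sets is standard (compare \cite{Blo2025}), and moving one element
across an extremal partition is a familiar device from the study of cuts in graphs. What
appears to be new is the element-by-element comparison of the two energies, which takes the
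place of the iteration.\par

In what follows, the constants implicit in Vinogradov's notation are absolute, and either
part of a decomposition may be empty.

\section{Decomposition by comparison} We begin by showing that $u(a)$ and $v(a)$ are rarely
large together. The trivial bound for the sum in the following lemma is $N^5$.

\begin{lemma}\label{lemma2.1} Let $A$ be a set of $N\ge 1$ non-zero real numbers. Then
$$\sum_{a\in A}u(a)v(a)\le 5N^{14/3}.$$
\end{lemma}

\begin{proof} Put $f=r_{A+A}/N$ and $g=r_{A\cdot A}/N$. Each of these functions is finitely
supported, takes values in $[0,1]$, and has sum $N$. Give the point $(x,y)$ the weight
$w(x,y)=f(x)g(y)$, so that the whole plane has weight $N^2$. Let $\calL$ be the set of
lines $y=c(x-b)$ with $b,c\in A$. These $N^2$ lines are distinct, since $0\notin A$, and the
line $y=c(x-b)$ contains the distinct points $(a+b,ac)$ $(a\in A)$. Hence (\ref{1.3}) gives
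\begin{equation}\label{2.1}
\sum_{a\in A}u(a)v(a)=N^2\sum_{b,c\in A}\sum_{a\in A}w(a+b,ac)
\le N^2\sum_{\ell\in \calL}\sum_{p\in \ell}w(p).
\end{equation}

Divide the $x$-axis into intervals by moving from left to right, closing the current
interval as soon as the sum of $f$ over it is at least $N^{1/3}$. At most $N^{2/3}$ cuts are
made, and the sum of $f$ over any of the intervals is at most $N^{1/3}+1\le 2N^{1/3}$.
Divide the $y$-axis in the same way, using $g$. The products of these intervals partition
the plane into cells $Q$, each having weight $w(Q)\le 4N^{2/3}$. Both coordinates are
monotonic along a line, so a line passes each cut at most once, and meets at most
$2N^{2/3}+1\le 3N^{2/3}$ cells.\par

Whenever $w_1,\ldots,w_n\in [0,1]$, one has
\begin{equation}\label{2.2}
\sum_i w_i\le 1+\sum_{i<j}w_iw_j.
\end{equation}
Indeed, both sides are affine in each variable, so it is enough to check the case in which
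$m$ of the variables are $1$ and the rest are $0$, and then the inequality reads
$m\le 1+\binom{m}{2}$. For each $\ell\in \calL$ and each cell $Q$ that it meets, apply
(\ref{2.2}) to the non-zero weights of points of $\ell\cap Q$, and add the results. The terms
$1$ contribute at most $N^2\cdot 3N^{2/3}$. Two distinct points of a cell lie on at most one
common line, so the products contribute at most
$$\tfrac12\sum_Q w(Q)^2\le 2N^{2/3}\sum_Q w(Q)=2N^{8/3}.$$
The last double sum in (\ref{2.1}) is consequently at most $5N^{8/3}$, as required.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.1}] We may assume that $N=|A|\ge 1$.
Suppose first that $0\notin A$, and define $B$ and $C$ by (\ref{1.4}). Every solution
counted by $E_+(B,A)$ is an additive quadruple in $A$ with first entry in $B$, and every
solution counted by $E_\times(C,A)$ is a multiplicative quadruple in $A$ with first entry in
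$C$. By Cauchy's inequality and Lemma \ref{lemma2.1}, therefore,
\begin{align*}
E_+(B,A)+E_\times(C,A)&\le \sum_{a\in B}u(a)+\sum_{a\in C}v(a)
=\sum_{a\in A}\min\{u(a),v(a)\}\\
&\le \biggl(N\sum_{a\in A}u(a)v(a)\biggr)^{1/2}\le \sqrt5\,N^{17/6}.
\end{align*}

When $0\in A$, decompose $A\setminus\{0\}$ in this way and then place $0$ in $B$. Each new
additive quadruple has a zero entry, so there are at most $4N^2$ of them. Each new solution
of $c_1a_1=c_2a_2$, with $c_i\in C$ and $a_i\in A$, has $a_1=a_2=0$, so there are at most
$N^2$ of these. Since $\sqrt5+5<8$, the theorem is proved.
\end{proof}

\section{Extremal decompositions} The argument of \S2 charges an element of $B$ for
quadruples that $E_+(B,A)$ does not count, and similarly for $C$. We obtain Theorem
\ref{theorem1.2} by making the charges exact. We use the Szemer\'edi--Trotter theorem
\cite{SzT1983} in its usual form.

\begin{lemma}\label{lemma3.1} Let $\calP$ be a finite set of points, and $\calL$ a finite
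set of lines, in $\dbR^2$. Then the number $I(\calP,\calL)$ of pairs
$(p,\ell)\in \calP\times \calL$ with $p\in \ell$ satisfies
$$I(\calP,\calL)\ll |\calP|^{2/3}|\calL|^{2/3}+|\calP|+|\calL|.$$
\end{lemma}

Let $A$ be a set of $N\ge 1$ non-zero real numbers. Given a decomposition of $A$ into
disjoint sets $B$ and $C$, write $M=E_+(B,A)+E_\times(C,A)$, and for $a\in A$ put
$$U(a)=\sum_{b\in A}r_{B+A}(a+b)\quad \text{and}\quad V(a)=\sum_{c\in A}r_{C\cdot A}(ac).$$
We then have the identity
\begin{equation}\label{3.1}
M=\sum_{a\in B}U(a)+\sum_{a\in C}V(a).
\end{equation}
Also, the diagonal solutions show that $M\ge |B|N+|C|N=N^2$.

\begin{lemma}\label{lemma3.2} For every such decomposition, one has
$$\sum_{a\in A}U(a)V(a)\ll N^{8/3}M^{2/3}.$$
\end{lemma}

\begin{proof} For integers $i$ and $j$ between $1$ and $N$, let
$$X_i=\{x:r_{B+A}(x)\ge i\}\quad \text{and}\quad Y_j=\{y:r_{C\cdot A}(y)\ge j\}.$$
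Then $\sum_i|X_i|\le N^2$ and $|X_i|\le \min\{N^2/i,M/i^2\}$. Splitting the range at
$T=M/N^2\ge 1$, we find that
$$\sum_i|X_i|^{2/3}\ll N^{4/3}T^{1/3}+M^{2/3}T^{-1/3}\ll N^{2/3}M^{1/3}.$$
The same estimates hold for the sets $Y_j$. A point $(x,y)$ lies in exactly
$r_{B+A}(x)r_{C\cdot A}(y)$ of the sets $X_i\times Y_j$. With $\calL$ as in the proof of
Lemma \ref{lemma2.1}, the reasoning behind (\ref{2.1}), followed by Lemma \ref{lemma3.1},
now yields
\begin{align*}
\sum_{a\in A}U(a)V(a)&\le \sum_{i,j}I(X_i\times Y_j,\calL)\\
&\ll \sum_{i,j}\left(N^{4/3}|X_i|^{2/3}|Y_j|^{2/3}+|X_i||Y_j|+N^2\right)\\
&\ll N^{8/3}M^{2/3}+N^4.
\end{align*}
The first term dominates, because $M\ge N^2$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}] As at the end of \S2, restoring the
element $0$ costs at most $5|A|^2$, so we may suppose that $A$ consists of $N\ge 1$ non-zero
numbers. Choose a decomposition for which $M$ is least.\par

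Moving an element $a$ from $B$ to $C$ lowers $r_{B+A}$ by $1$ at each of the $N$ points
$a+b$ $(b\in A)$, and raises $r_{C\cdot A}$ by $1$ at each of the $N$ points $ac$
$(c\in A)$. The resulting change in $M$ is
$$(N-2U(a))+(N+2V(a)),$$
and this cannot be negative. Thus $U(a)\le V(a)+N$ for $a\in B$. Moving an element in the
other direction shows likewise that $V(a)\le U(a)+N$ for $a\in C$. From (\ref{3.1}),
Cauchy's inequality and Lemma \ref{lemma3.2}, we infer that
$$M\le N^2+\sum_{a\in A}\min\{U(a),V(a)\}\ll N^2+N^{11/6}M^{1/3}\ll N^{11/6}M^{1/3}.$$
Hence $M\ll N^{11/4}$, which is the desired bound.
\end{proof}

\end{document}
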